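# A short proof of the Moroianu–Nagy theorem on toric nearly Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moroianu and Nagy showed that strict nearly Kähler 6-manifolds with three commuting infinitesimal automorphisms correspond locally to solutions of a Monge–Ampère type equation on $\mathbb R^3$. We give a short, self-contained proof of both directions. The equation is a Hermitian Gram determinant identity. In a suitable complex coframe the nearly Kähler system is reduced by one comparison of coefficients, and the density of the regular set follows from a single derivative. We also show that the inverse construction is necessarily local.

## 1. The theorem

### Definitions

An $\mathrm{SU}(3)$-structure on a connected 6-manifold $M$ consists of an almost Hermitian structure $(g,J)$, with $\omega=g(J\cdot,\cdot)$, and a $(3,0)$-form $\psi=\psi^++i\psi^-$ with $\psi\wedge\bar\psi=-8i\,\mathrm{vol}_g$. Regard $TM$ as a complex vector bundle with Hermitian product $\langle\cdot,\cdot\rangle=g-i\omega$. The normalisation says that $\psi$ has modulus one on unitary frames. Equivalently,
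$$|\psi(X_1,X_2,X_3)|^2=\det\big(\langle X_j,X_k\rangle\big)\tag{1}$$
for one complex frame at each point, and hence for all triples of vectors.

The structure is *(strict) nearly Kähler* if $d\omega=3\psi^+$ and $d\psi^-=-2\omega^2$. The first equation implies $d\psi^+=0$, so the system is equivalent to
$$d\psi=-2i\,\omega^2,\qquad d\omega=3\psi^+.\tag{2}$$

An *infinitesimal automorphism* is a Killing field preserving $J$. It then preserves $\omega$, $\psi^+=\frac13d\omega$ and $\psi^-=-\psi^+(J\cdot,\cdot,\cdot)$. A nearly Kähler manifold is *toric* if it carries three commuting infinitesimal automorphisms $\zeta_1,\zeta_2,\zeta_3$ that are linearly independent over $\mathbb R$. We assume neither the metric nor the fields to be complete.

### Notation

For triples $a,b$ of forms or functions, put $a\cdot b=\sum a^k\wedge b^k$, and define $a\times b$ by $(a\times b)^1=a^2\wedge b^3-a^3\wedge b^2$ and cyclic permutation. For a triple $a$ of 1-forms, put
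$$\hat a=(a^2\wedge a^3,\ a^3\wedge a^1,\ a^1\wedge a^2),\qquad a^{123}=a^1\wedge a^2\wedge a^3 .$$
If $y$ is a triple of functions, the definitions give
$$a^j\wedge\hat a^k=\delta_{jk}\,a^{123},\qquad d\hat a=da\times a,\qquad y\times\hat a=-(y\cdot a)\wedge a.\tag{3}$$
Let
$$\mu=\mu(y)=\begin{pmatrix}0&y_3&-y_2\\-y_3&0&y_1\\y_2&-y_1&0\end{pmatrix},\qquad\text{so that}\quad \mu a=-y\times a .$$

### The equation

Let $\varphi(y)$ be a smooth function on an open set $U\subset\mathbb R^3$, and let $\partial_r=\sum y_k\,\partial/\partial y_k$. Define
$$H=\operatorname{Hess}\varphi-i\mu,\qquad U_0=\{y\in U:\ \varphi-\partial_r\varphi>0,\ H>0\}.$$
The equation is
$$\det H=\tfrac83(\varphi-\partial_r\varphi).\tag{$\star$}$$

To compare with [MN], note that $\det(C-i\mu)=\det C-y\cdot Cy$ for every real symmetric $C$, as one sees by rotating $y$ onto a coordinate axis. Also $y\cdot(\operatorname{Hess}\varphi)y=\partial_r^2\varphi-\partial_r\varphi$. So $(\star)$ is exactly their equation
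$$\det\operatorname{Hess}\varphi=\tfrac83\varphi-\tfrac{11}3\partial_r\varphi+\partial_r^2\varphi .$$
The set $U_0$ is also theirs, because their $6\times6$ matrix $D$ is the real form of $\bar H$.

### The model

On $U_0$ define
$$\varepsilon=\sqrt{\tfrac83(\varphi-\partial_r\varphi)},\qquad \gamma=-\frac{dy}{3\varepsilon},\qquad h=H\gamma,\qquad F=\frac4\varepsilon\operatorname{Re}\hat h .\tag{4}$$
Let $\sigma$ be a triple of real 1-forms on an open set $V\subset U_0$ with $d\sigma=F$. The *model* is $V\times\mathbb T^3$, with angular coordinates $x_1,x_2,x_3$ and forms
$$e=dx+\sigma+i\gamma,\qquad \omega=\tfrac i2\,e\cdot H\bar e,\qquad \psi=i\varepsilon\,e^{123}.\tag{5}$$

**Theorem 1** (Moroianu–Nagy [MN]).

**(A)** *On a toric nearly Kähler manifold, the open set $M_0$ where the six vectors $\zeta_k,J\zeta_k$ form a frame is dense. No nearly Kähler 6-manifold has four linearly independent commuting infinitesimal automorphisms.*

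**(B)** *Every point of $M_0$ has a neighbourhood isomorphic to an open subset of the model of a solution $\varphi$ of $(\star)$. After possibly changing the signs of all three fields, $\zeta_k=\partial/\partial x_k$. The germ of $\varphi$ is unique up to adding a linear function.*

**(C)** *Conversely, for every solution $\varphi$ of $(\star)$, the forms $F$ are closed on $U_0$. Thus $\sigma$ exists on every open $V\subset U_0$ with $H^2(V;\mathbb R)=0$. Whenever $\sigma$ exists, (5) is a toric nearly Kähler structure with $\zeta_k=\partial/\partial x_k$. Up to local isomorphism it depends only on $\varphi$.*

### Previous work and what is new

Theorem 1 comprises Lemma 3.4, Corollaries 3.2 and 4.1, and Theorem 5.1 of [MN], in the arXiv numbering. There too, the potential is constructed on $M_0$, and the proof of the converse shrinks $U_0$ to find $\sigma$. Section 5 below shows that neither restriction can be removed.

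To my knowledge, the proof in [MN] is the only one in the literature. Dixon [D] restates the local theory in invariant notation, quotes the theorem, and derives global consequences. Madsen and Swann [MS] treat toric $G_2$-manifolds, which include the cones over our manifolds, by a system for a matrix of functions of four variables.

The invariants $y,\varepsilon,C$ used below, the formula for $d\varepsilon$, and the model are from [MN]. The expression $\psi=i\varepsilon e^{123}$ appears in [D]. The new proof simplifies the argument in three places.

1. **Density.** In [MN] this takes four lemmas and a corollary, using the Nijenhuis tensor, covariant derivatives, and quoted identities for Killing fields on nearly Kähler manifolds. We observe that $\varepsilon$ and $d\varepsilon$ cannot both vanish where the $\zeta_k$ are independent over $\mathbb R$.

2. **Reduction.** In [MN] the equations are treated in the real coframe $(\operatorname{Re}e,\operatorname{Im}e)$ by successive contractions, and the remaining components need separate calculations. We use the mixed coframe $(e,\operatorname{Im}e)$. There $\psi$ is a monomial and $\omega$ has two terms, so both equations can be written out in full. One computation serves for both directions.

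3. **Converse.** The Hermitian matrix $H$ defines the $\mathrm{SU}(3)$-structure directly, and $(\star)$ is the normalisation (1). Hitchin's characterisation of $\mathrm{SU}(3)$-structures by stable forms is not needed.

The proof occupies Sections 2–4. Besides exterior calculus, it uses only the Poincaré lemma, the straightening of commuting vector fields, and the fact that a Killing field on a connected manifold is zero if it vanishes on a nonempty open set.

## 2. Proof of (A)

The following fact is standard. For an effective torus action it follows from the principal orbit theorem. We include a proof that covers incomplete fields.

**Lemma 2.** *Linearly independent commuting Killing fields $\zeta_1,\dots,\zeta_m$ on a connected Riemannian manifold are pointwise independent on a dense open set.*

*Proof.* Use induction on $m$. If the claim fails, there is a connected open set on which $\zeta_1,\dots,\zeta_{m-1}$ are pointwise independent and $\zeta_m=\sum_{j<m}a_j\zeta_j$. Commutativity gives $da_j(\zeta_k)=0$. Insert $\zeta_k$ into
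$$0=L_{\zeta_m}g=\sum_{j<m}\big(da_j\otimes\zeta_j^\flat+\zeta_j^\flat\otimes da_j\big).$$
This gives $\sum_j g(\zeta_j,\zeta_k)\,da_j=0$ for all $k<m$, so the $a_j$ are constant. The Killing field $\zeta_m-\sum a_j\zeta_j$ then vanishes on an open set, hence everywhere, a contradiction. ∎

On a toric nearly Kähler manifold, define the invariant functions
$$\begin{gathered}
y=\big(\omega(\zeta_2,\zeta_3),\ \omega(\zeta_3,\zeta_1),\ \omega(\zeta_1,\zeta_2)\big),\qquad \varepsilon=\psi^-(\zeta_1,\zeta_2,\zeta_3),\\
C=\big(g(\zeta_j,\zeta_k)\big),\qquad H=\big(\langle\zeta_j,\zeta_k\rangle\big)=C-i\mu(y).
\end{gathered}\tag{6}$$
The fields commute and $y$ is invariant, so $3\psi^+(\zeta_1,\zeta_2,\zeta_3)=d\omega(\zeta_1,\zeta_2,\zeta_3)=0$. Together with (1), this gives
$$\psi(\zeta_1,\zeta_2,\zeta_3)=i\varepsilon,\qquad \det H=\varepsilon^2.\tag{7}$$
In particular $M_0=\{\varepsilon\neq0\}$. By Cartan's formula, $d$ anticommutes with contraction by $\zeta_k$ on invariant forms. Hence
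$$d\varepsilon=-d\psi^-(\zeta_1,\zeta_2,\zeta_3,\cdot)=2\omega^2(\zeta_1,\zeta_2,\zeta_3,\cdot)=4\,\omega\Big(\sum y_k\zeta_k,\ \cdot\Big).$$

Suppose that $\varepsilon$ vanishes on a nonempty open set. By Lemma 2, this set contains a point where the $\zeta_k$ are independent over $\mathbb R$. At that point $d\varepsilon=0$ forces $y=0$. Then $\varepsilon^2=\det H=\det C>0$, a contradiction. So $M_0$ is dense.

Let $\zeta_4$ be an infinitesimal automorphism commuting with $\zeta_1,\zeta_2,\zeta_3$. On $M_0$ write $\zeta_4=\sum_{k\le3}f_k\zeta_k$ with complex functions $f_k$. As in (7), $\psi(\zeta_4,\zeta_2,\zeta_3)=i\varepsilon f_1$ is imaginary, so $f_1$ is real. Likewise $f_2$ and $f_3$ are real. By Lemma 2, the four fields are linearly dependent. ∎

## 3. The structure equations in the mixed coframe

In this section we take any $\mathrm{SU}(3)$-structure preserved by commuting fields $\zeta_1,\zeta_2,\zeta_3$ such that $\psi(\zeta_1,\zeta_2,\zeta_3)=i\varepsilon$, with $\varepsilon$ real and nowhere zero. Define $y,C,H$ by (6). Then $\det H=\varepsilon^2$ by (1).

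Let $e^1,e^2,e^3$ be the $(1,0)$-forms with $e^j(\zeta_k)=\delta_{jk}$, and put
$$\gamma=\operatorname{Im}e,\qquad h=H\gamma=C\gamma+i\,y\times\gamma .$$

**Proposition 3.** *The structure is nearly Kähler if and only if*
$$\text{(a)}\ \ d\varepsilon=4\,y\cdot h,\qquad\text{(b)}\ \ \varepsilon\,de=4\hat h,\qquad\text{(c)}\ \ dy=-3\varepsilon\gamma,\qquad\text{(d)}\ \ d(\varepsilon h)=-6i\varepsilon^2\hat\gamma .$$

*Proof.* Since $\bar e=e-2i\gamma$, the forms $e^k,\gamma^k$ are a basis of the complex 1-forms. Call a form *horizontal* if its contractions with all $\zeta_k$ vanish, that is, if it involves only the $\gamma^k$. Every form is uniquely a polynomial in the $e^k$ with horizontal coefficients. The forms $\varepsilon,y,e,h$ are invariant and have constant contractions with the $\zeta_k$. So $d\varepsilon,dy,de,dh$ are horizontal, by Cartan's formula.

In this basis,
$$\psi=i\varepsilon\,e^{123},\qquad \omega=\tfrac i2\,e\cdot H\bar e=\tfrac i2\,e\cdot He+e\cdot H\gamma=y\cdot\hat e+e\cdot h .$$
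The two sides of the first equation in (2) are therefore
$$\begin{aligned}
d\psi&=-i\,e^{123}\wedge d\varepsilon+i\varepsilon\,\hat e\cdot de,\\
-2i\,\omega^2&=-4i\,e^{123}\wedge(y\cdot h)+4i\,\hat e\cdot\hat h .
\end{aligned}$$
They agree exactly when (a) and (b) hold.

Assume (a) and (b). The two sides of the second equation are
$$\begin{aligned}
d\omega&=\hat e\cdot dy+e\cdot(y\times de-dh)+h\cdot de,\\
3\psi^+=\tfrac{3i\varepsilon}2\big(e^{123}-(e-2i\gamma)^{123}\big)&=-3\varepsilon\,\hat e\cdot\gamma+6i\varepsilon\,e\cdot\hat\gamma+12\varepsilon\,\gamma^{123}.
\end{aligned}$$
We compare them by degree in $e$.

* The terms of degree 2 agree exactly when (c) holds.
* By (b), (3) and (a), we have $\varepsilon\,y\times de=-4(y\cdot h)\wedge h=-d\varepsilon\wedge h$. Thus $y\times de-dh=-\varepsilon^{-1}d(\varepsilon h)$, and the terms of degree 1 agree exactly when (d) holds.
* The terms of degree 0 always agree, since $h\cdot de=12\varepsilon^{-1}h^{123}=12\varepsilon^{-1}(\det H)\gamma^{123}=12\varepsilon\gamma^{123}$. ∎

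When (c) holds, we have
$$-3\varepsilon h=C\,dy+i\,y\times dy .\tag{8}$$
Moreover $y\cdot(y\times dy)=0$ and $d(y\times dy)=2\,\widehat{dy}=18\varepsilon^2\hat\gamma$. So, given (c), conditions (a) and (d) are respectively equivalent to
$$\text{(a}'\text{)}\ \ d(\varepsilon^2)=-\tfrac83\,y\cdot C\,dy,\qquad\qquad\text{(d}'\text{)}\ \ d(C\,dy)=0 .$$
These two equivalences use only (c) and the formula $h=(C-i\mu)\gamma$.

## 4. Proofs of (B) and (C)

### Proof of (B)

Work near a point of $M_0$. Replacing all $\zeta_k$ by $-\zeta_k$ if necessary, assume $\varepsilon>0$. By (7), Proposition 3 applies.

By (c), the invariant map $y$ is a submersion. So there are coordinates $(y,x)$, ranging over a product of balls, with $\zeta_k=\partial/\partial x_k$. Invariant horizontal forms are forms in $y$ alone.

By (d′), $C\,dy=dp$ for a triple of real functions $p(y)$. Put
$$\varphi=y\cdot p+\tfrac38\varepsilon^2 .$$
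Then (a′) says that $d\varphi=p\cdot dy$. Hence $p=\nabla\varphi$, and
$$\operatorname{Hess}\varphi=C,\qquad \varepsilon^2=\tfrac83(\varphi-\partial_r\varphi).$$
These two identities determine $\varphi$ up to a linear function. They also turn the Gram identity $\det H=\varepsilon^2$ into $(\star)$.

The Gram matrix $H$ is positive definite, so $y$ takes values in $U_0$. By (c), the quantities $\varepsilon,\gamma,h$ are those of (4). The triple $\sigma=\operatorname{Re}e-dx$ is invariant and horizontal, and the real part of (b) is $d\sigma=F$. So the structure is (5). ∎

### Proof of (C)

For the moment let $\varphi$ be any smooth function. Put $C=\operatorname{Hess}\varphi$ and define $\varepsilon,\gamma,h,F$ on $U_0$ by (4). Condition (c) holds by definition. Conditions (d′) and (a′) hold because $C\,dy=d\nabla\varphi$ and $d(\varphi-y\cdot\nabla\varphi)=-y\cdot d\nabla\varphi$. So (a), (c) and (d) hold, and it remains to solve (b).

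*The imaginary part of (b) is automatic.* Put $c=C\gamma$, so that $h=c+i\,y\times\gamma$ and $y\cdot h=y\cdot c$. Since $C$ is symmetric, $c\cdot\gamma=0$. Using (a) and $d(\varepsilon\gamma)=0$, we get
$$4\operatorname{Im}\hat h=4\,c\times(y\times\gamma)=4(c\cdot\gamma)\,y-4(y\cdot c)\wedge\gamma=-d\varepsilon\wedge\gamma=\varepsilon\,d\gamma .$$
Therefore
$$F+i\,d\gamma=4\varepsilon^{-1}\hat h=4\varepsilon^{-3}\,\widehat{\varepsilon h}.\tag{9}$$

*The real part is integrable when $(\star)$ holds.* Differentiating (9) and using (3) and (d) gives
$$dF=-12\varepsilon^{-2}\,d\varepsilon\wedge\hat h-24i\,\hat\gamma\times h .$$
By (a) and (3), $d\varepsilon\wedge\hat h=4(\det H)\,y\,\gamma^{123}$. Also $(\hat\gamma\times h)^1=(H_{32}-H_{23})\gamma^{123}=2iy_1\gamma^{123}$, and cyclically. Hence
$$dF=48\Big(1-\frac{\det H}{\varepsilon^2}\Big)\,y\,\gamma^{123}.\tag{10}$$
This step is a complex version of the computation in [MN, Lemma 5.2].

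Now let $\varphi$ solve $(\star)$, so that $dF=0$. Choose $V$ and $\sigma$ with $d\sigma=F$, and define $e,\omega,\psi$ by (5). The real and imaginary parts of $e$ form a coframe, so there is a unique almost complex structure for which the $e^k$ have type $(1,0)$. Since $H>0$, the form $\omega$ is the fundamental form of the Hermitian metric $\sum H_{jk}\,e^j\otimes\bar e^k$.

The fields $\zeta_k=\partial/\partial x_k$ commute and preserve all these tensors. They are dual to $e$, have Gram matrix $H$, and satisfy $\psi(\zeta_1,\zeta_2,\zeta_3)=i\varepsilon$. Thus $(\star)$ is the normalisation (1), and we are in the setting of Section 3 with the same $y,C,\varepsilon,\gamma,h$. Since $de=F+i\,d\gamma$, equation (9) is (b). By Proposition 3, the structure is nearly Kähler.

Finally, two choices of $\sigma$ differ locally by $df$ for a triple of functions $f(y)$. The map $(y,x)\mapsto(y,x+f(y))$ identifies the two models. This completes the proof of Theorem 1. ∎

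## 5. The two restrictions are necessary

Nothing in this section is used in the proof of Theorem 1.

**The set $M_0$ in (B).** In a model, the vectors $\zeta_k,J\zeta_k$ form a frame at every point. So $M_0$ is exactly the set of points at which the description in (B) holds. By (A), the structure at all other points of $M$ is determined from it by continuity.

**The set $V$ in (C).** The converse is stated in [MN, Theorem 5.1] on $U_0\times\mathbb T^3$, with the shrinking of $U_0$ made in the proof. Formula (10) shows that this shrinking cannot be avoided.

**Proposition 4.** *There is a real-analytic solution $\varphi$ of $(\star)$ for which $F$ is not exact on $U_0$. Consequently, no toric nearly Kähler structure on all of $U_0\times\mathbb T^3$ has $\zeta_k=\partial/\partial x_k$, the projection as its map $y$, and $\varphi$ as its potential.*

*Proof.* Let $B$ be the closed ball of radius $\frac14$ centred at $(\frac12,0,0)$, and let $S=\partial B$. Consider the auxiliary function $\varphi_*=\frac38+\frac12|y|^2$, and mark the associated quantities with a star. The matrix $H_*=I-i\mu$ has eigenvalues $1$ and $1\pm|y|$, so it is positive definite on $B$. Moreover, on $B$,
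$$0<\varepsilon_*^2=1-\tfrac43|y|^2<1-|y|^2=\det H_*,\qquad y_1>0 .$$
By (10), $dF_*^1$ vanishes nowhere on $B$. Stokes' theorem gives $\int_SF_*^1\neq0$.

We solve $(\star)$ near $S$, prescribing the values and first derivatives of $\varphi_*$ along $S$. Let $\rho$ be the distance from the centre of $B$. In an orthonormal frame $(t_1,t_2,\partial_\rho)$, the derivative $\partial_\rho^2\varphi$ occurs only in the last diagonal entry of $H$. So $(\star)$ is affine in $\partial_\rho^2\varphi$, and its coefficient is the determinant of the tangential $2\times2$ block of $H$. Along $S$ this block is determined by the Cauchy data. It therefore equals the corresponding block of $H_*$, which is positive definite.

The Cauchy problem is thus analytic and non-characteristic. The Cauchy–Kovalevskaya theorem gives unique local analytic solutions, and by uniqueness they patch to a solution $\varphi$ near $S$. Along $S$ we have $\det H=\varepsilon_*^2>0$, so $H>0$ by Sylvester's criterion. Hence $S\subset U_0$.

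By (8), $-3\varepsilon h=d\nabla\varphi+i\,y\times dy$. So the pull-back of $F$ to $S$ depends only on $\varphi|_S$ and $\nabla\varphi|_S$. It follows that $\int_SF^1=\int_SF_*^1\neq0$, and $F$ is not exact.

If a structure as in the statement existed, then by (b) the restriction of $\operatorname{Re}e^1$ to $S\times\{0\}$ would be a primitive of $\pm F^1|_S$. This contradicts $\int_SF^1\neq0$. ∎

## References

[D] K. Dixon, *Global properties of toric nearly Kähler manifolds*, arXiv:2002.04534.

[MN] A. Moroianu and P.-A. Nagy, *Toric nearly Kähler manifolds*, Ann. Global Anal. Geom. **55** (2019); arXiv:1803.02306.

[MS] T. B. Madsen and A. Swann, *Toric geometry of $G_2$-manifolds*, Geom. Topol. **23** (2019), 3459–3500; arXiv:1803.06646.
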